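\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dett}{\operatorname{det}_2}
\newcommand{\un}{\underline}

\begin{document}

\begin{center}
{\LARGE\bf The Maximal Force of Relic Neutrinos}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive an upper limit on the net force which non-relativistic relic
neutrinos exert on a body through its weak potential. The limit is
quadratic in the Fermi constant and linear in the volume. It holds to all
orders in the potential, for any size, shape and internal structure of the
body, and so extends the first-order no-go theorem of 1982--83 to mirrors,
gratings, waveguides and resonators. It follows from a new sum rule for
momentum transfer in three-dimensional potential scattering. The constant
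in the general bound is the best possible. For the standard sea and a slow
wind, a weak grating comes within a factor $5.4$ of the limit. A neutrino
state of mass $0.05$~eV which scatters elastically cannot accelerate a
tungsten structure by more than about $3.4\times10^{-30}$~cm/s$^2$.
\end{abstract}

\section{Introduction}

A body which moves through the sea of relic neutrinos is pushed by it. In
their report on the 1998 Trieste workshop, Dighe, Pastor and Smirnov
\cite{DPS} concluded that part of the sea is non-relativistic today, and
judged its direct detection to be beyond the available methods.

Such judgements rest on estimates for particular detectors. The wavelength
of a relic neutrino is a few millimetres, so one can build mirrors, gratings
and waveguides for it. Could a sufficiently large or ingenious target feel a
much greater force than the estimates suggest?

We show that it cannot. Consider a neutrino state of mass $m$ with the
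Fermi--Dirac momentum spectrum of temperature $T$, streaming with speed $v$
past a body with weak potential $U({\bf x})$. We prove that the net force
obeys
\begin{equation}\label{FD}
|{\bf F}|\le\frac{3}{4\pi}\,\frac{mT^2\sinh(mv/T)}{1-\eta}
\int U^2\,d^3x ,\qquad 0\le\eta\le\frac{m\max|U|}{3T^2},
\end{equation}
whenever $\eta<1$. In ordinary matter $\eta$ is below $10^{-6}$ for
$m\le0.1$~eV. It does not depend on the size of the body.

The argument is divided as follows:
$\bullet$~The general bound
$\bullet$~Its reduction to a sum rule
$\bullet$~An auxiliary determinant
$\bullet$~The proof of the sum rule
$\bullet$~Targets which approach the bound
$\bullet$~Consequences for detection.
The effects which the bound does not cover are listed at the end.

\section{The Force on a Target}

\un{Opher} \cite{Opher} and \un{Lewis} \cite{Lewis} proposed to obtain a
force of order $G_F$ from reflection or refraction.
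\un{Cabibbo and Maiani} \cite{CM} and \un{Langacker}, \un{Leveille} and
\un{Sheiman} \cite{LLS} showed that the first-order force vanishes in a
homogeneous sea. The coherent force of order $G_F^2$ has been estimated many
times \cite{coherent}, more recently by \un{Shergold} \cite{Shergold}.

These results do not bound the exact force. For a body of size $d$ the
expansion parameter is $mUd/T$, which grows without limit with $d$; for the
Earth it is about $10^2$ \cite{GM}. \un{Arvanitaki} and \un{Dimopoulos}
\cite{AD1,AD2} argued that total reflection and diffraction distort the sea
much more than expected. The density near the Earth was then re-examined
\cite{GM,Earth}. In particular, \un{Gruzinov} and \un{Mirbabayi} \cite{GM}
obtained a shape-independent bound on the density for an isotropic sea and a
repulsive potential. Forces from a scalar wind have been calculated beyond
the Born approximation in special geometries, for instance for two spheres
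by \un{Gan and Xu} \cite{GX}. We know of no earlier bound of order $G_F^2$
on the exact force for an arbitrary target.

As in \cite{GM,AD2}, we describe the neutrino by the Schr\"odinger equation
with a static macroscopic potential ($\hbar=c=1$). We allow $N$ coupled
states whose masses $m_j$ are close to a common value $m$. The Hamiltonian
is $H/2m$, where
\[
H=-\nabla^2+\Theta+V({\bf x}),\qquad V=2mU,\qquad
\Theta={\rm diag}(\theta_j),\quad \theta_j=m_j^2-m_1^2\ge0 .
\]
For a single state, $N=1$ and $\Theta=0$. The potential is any bounded
Hermitian matrix function which vanishes outside a ball $B$ of diameter $d$.
We put
\[
W=\int\tr V^2\,d^3x ,
\]
and denote by $V_0$ the least non-negative number such that
$V({\bf x})\ge-V_0$.

The shell of energy $E$ consists of the states $\alpha=(j,{\bf k})$ with
$k^2+\theta_j=E$. It carries the measure
$d\omega=\delta(k^2+\theta_j-E)\,d^3k/(2\pi)^3$, summed over $j$. Let
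$\Gamma$ map a function on $B$ to its Fourier transform on the shell, and
let $R(E)=(-\nabla^2+\Theta-E)^{-1}$. The scattering matrix is \cite{RS}
\begin{equation}\label{S}
S(E)=1+t=1-2\pi i\,\Gamma\,[1+VR(E+i0)]^{-1}V\,\Gamma^\dagger .
\end{equation}
The inverse exists for almost all $E$. For these energies $S$ is unitary,
and $t$ is of trace class because $\Gamma$ is Hilbert--Schmidt.

Let the incoming states have bounded occupation numbers $f(\alpha)$. The
force is the momentum which the neutrinos lose per unit time:
\begin{equation}\label{force}
{\bf F}=\frac1{4\pi m}\int_0^\infty\! dE\iint d\omega\,d\omega'\,
|t(\alpha',\alpha)|^2f(\alpha)\,({\bf k}-{\bf k}') .
\end{equation}
No Pauli factor appears, since the one-body density matrix of independent
fermions evolves with $S$. Let $\delta f(E)$ be the difference between the
supremum and the infimum of $f$ on the shell.

\medskip\noindent
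{\bf Force bound.} {\it Suppose that $\delta f(E)\le A\,(1+E/a)^{-3/2}$ for
some $A$ and some $a>V_0$, and put $\eta=V_0/a$. Then}
\begin{equation}\label{main}
|{\bf F}|\le\frac{m\,A\,a}{4\pi(1-\eta)}\int\tr U^2\,d^3x .
\end{equation}
{\it The constant $1/4\pi$ cannot be replaced by a smaller one.}

\section{Momentum Transfer and Unitarity}

Choose any direction as the third axis, and cut the shell by the plane
$k_3=s$, where $|s|<\sqrt E$. The transitions which cross the plane
downwards have total strength
\[
\Phi(E,s)=\iint_{k_3>s>k_3'}d\omega\,d\omega'\,|t(\alpha',\alpha)|^2 .
\]
The upward transitions have the same strength. To see this, let $P$ project
on $k_3>s$ and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. The two
strengths are $\|tP\|_2^2-\|PtP\|_2^2$ and $\|Pt\|_2^2-\|PtP\|_2^2$. They
agree because unitarity gives $t^\dagger t=tt^\dagger$.

Insert into (\ref{force}) the identity
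\[
k_3-k_3'=\int ds\,\big[{\bf 1}(k_3>s>k_3')-{\bf 1}(k_3'>s>k_3)\big].
\]
At fixed $E$ and $s$, each of the two terms lies between $\Phi\inf f$ and
$\Phi\sup f$. Hence
\begin{equation}\label{cut}
|F_3|\le\frac1{4\pi m}\int_0^\infty dE\;\delta f(E)
\int_{-\sqrt E}^{\sqrt E}ds\;\Phi(E,s).
\end{equation}

Let $C$ project on the cap $k_3>s$ if $s>0$, and on the cap $k_3<s$ if
$s<0$. Define
\[
L(E,s)=-\ln|\det(CSC)|^2 ,
\]
where the determinant is taken on the range of $C$. The operator
$Z=CS^\dagger(1-C)SC$ satisfies $0\le Z\le1$ and $\Tr Z=\Phi$. Moreover
$|\det(CSC)|^2=\det(1-Z)$. Since $-\ln(1-x)\ge x$,
\begin{equation}\label{PhiL}
0\le\Phi(E,s)\le L(E,s).
\end{equation}

The central result controls $L$ by the usual modified Fredholm determinant
$D_0(k)=\dett[1+VR(k^2)]$.

\medskip\noindent
{\bf Sum rule.} {\it For every $a>V_0$,}
\begin{equation}\label{sum}
\int_0^\infty\! dE\int_{-\sqrt E}^{\sqrt E}\! ds\,
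\frac{L(E,s)}{(E-s^2+a)^{3/2}}
\le-4\pi\ln D_0(i\sqrt a)
\le\frac{W}{4\sqrt a\,(1-\eta)} .
\end{equation}

\medskip
By assumption $\delta f(E)\le Aa^{3/2}(E-s^2+a)^{-3/2}$. Thus
(\ref{cut})--(\ref{sum}) give $|F_3|\le AaW/[16\pi m(1-\eta)]$. The axis was
arbitrary and $V=2mU$, so this is (\ref{main}). It remains to prove
(\ref{sum}).

The model for (\ref{sum}) is the one-dimensional trace formula of
\un{Zakharov} and \un{Faddeev} \cite{ZF}, used as an inequality by
\un{Deift and Killip} \cite{DK}. It bounds the reflection amplitude by
$\int_0^\infty k^2|r|^2dk\le\frac\pi8\int V^2dx$, and so covers infinite
plane layers. The three-dimensional trace formulas of \un{Buslaev} and of
\un{Isozaki} and \un{Korotyaev} (see \cite{IK}) involve the phase and the
modulus of $D_0$. These quantities carry no information on the direction of
the momentum transfer. To supply it we use Faddeev's direction-dependent
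Green function \cite{Faddeev}.

\section{The Faddeev Determinant}

We need the following facts about $\dett(1+X)=\prod_n(1+x_n)e^{-x_n}$, where
$x_n$ are the eigenvalues of a Hilbert--Schmidt operator $X$ \cite{Simon}.
It is analytic in $X$, its modulus is at most $\exp(\|X\|_2^2/2)$, and it
vanishes exactly when $1+X$ is not invertible. Furthermore,
\begin{align}
\ln\dett(1+X)&=-\tfrac12\Tr X^2+O(\|X\|_2^3),\label{exp}\\
\dett(1+X-Y)&=\dett(1+X)\,\det[1-(1+X)^{-1}Y]\;e^{\Tr Y}.\label{mult}
\end{align}
The first formula holds for $\|X\|_2\le1/2$. The second holds when $Y$ is of
trace class and $1+X$ is invertible.

For real $\mu$, $\im z\ge0$ and $\xi\in\mathbb R^2$, let
$\kappa=\sqrt{z^2+\mu-\xi^2}$ with $\im\kappa\ge0$. Values at real $z$ are
limits from above. Faddeev's kernel is
\begin{equation}\label{g1}
g_\mu({\bf x})=e^{-izx_3}\!\int\!\frac{d^2\xi}{(2\pi)^2}\,
e^{i\xi\cdot x_\perp}\times
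\begin{cases}
ie^{i\kappa|x_3|}/(2\kappa), & \xi^2>\mu,\\[2pt]
{\bf 1}(x_3<0)\,\sin(\kappa x_3)/\kappa, & \xi^2<\mu .
\end{cases}
\end{equation}
For $\im z>0$, the value of $\kappa^2$ in the first line never lies in
$[0,\infty)$, while the second line is entire in $\kappa^2$. So for
$x_3\ne0$ the kernel is analytic in $z$. It is continuous up to the real
axis, since the singularity $1/|\kappa|$ is uniformly integrable.

The second line of (\ref{g1}) equals
$i(e^{i\kappa|x_3|}-e^{i\kappa x_3})/(2\kappa)$. The plane-wave expansion of
a spherical wave therefore gives
\begin{equation}\label{g2}
g_\mu({\bf x})=e^{-izx_3}\left[
\frac{e^{i\sqrt{z^2+\mu}\,|{\bf x}|}}{4\pi|{\bf x}|}
-\int_{\xi^2<\mu}\frac{d^2\xi}{(2\pi)^2}\,
\frac{i\,e^{i\xi\cdot x_\perp+i\kappa x_3}}{2\kappa}\right].
\end{equation}
On the imaginary $z$ axis the right-hand side is understood as a limit from
either side.

For $\lambda\ge0$, let $G$ be the convolution with the matrix
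${\rm diag}(g_{\lambda-\theta_j})$, restricted to $B$. We define
\[
X_\lambda(z)=VG,\qquad D_\lambda(z)=\dett[1+X_\lambda(z)] .
\]
The factor $e^{-izx_3}$ amounts to a similarity transformation and does not
change the determinant. At $\lambda=0$ the integral in (\ref{g2}) is absent,
so $D_0$ is the function introduced before. We establish three properties of
$D_\lambda$.

\medskip\noindent
{\bf (i)} {\it $D_\lambda$ is bounded and analytic in the upper half-plane,
and continuous up to the real axis.}

\smallskip
Use $2(\im\sqrt w)^2=|w|-\re w$. If $\mu\le0$, it gives
$\im\sqrt{z^2+\mu}\ge\im z$. If $\xi^2\le\mu$, it gives
$0\le\im z-\im\kappa\le\sqrt\mu$. For $\mu>0$ we also have
$\int_0^\mu|z^2+y|^{-1/2}dy\le2\sqrt{2\mu}$. Hence (\ref{g2}) yields, for
all $\mu\le\lambda$ and all $z$,
\[
|g_\mu({\bf x})|\le\frac{e^{\sqrt\lambda|{\bf x}|}}{4\pi}
\left(\frac1{|{\bf x}|}+\sqrt{2\lambda}\right).
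\]
The right-hand side is square integrable on $|{\bf x}|\le d$. By dominated
convergence, $X_\lambda(z)$ is bounded, continuous and analytic in the
Hilbert--Schmidt norm. This proves (i).

\medskip\noindent
{\bf (ii)} {\it Let $s\ne0$ be real, $E=s^2+\lambda$ and
$D_0(\sqrt E)\ne0$. Then}
\begin{equation}\label{bdry}
\ln|D_\lambda(s)|=\ln|D_0(\sqrt E)|-\tfrac12L(E,s).
\end{equation}

This is a determinant form of Faddeev's factorization of $S$ \cite{Faddeev};
we derive it in our setting. Write $R=R(E+i0)$.

For $s>0$, the first term in the bracket of (\ref{g2}) is the kernel of $R$.
In the second term, $\xi^2<\lambda-\theta_j$ is equivalent to $\kappa>s$, so
this term is the kernel of $2\pi i\,\Gamma^\dagger C\Gamma$. Apply
(\ref{mult}) with $X=VR$ and $Y=2\pi i\,V\Gamma^\dagger C\Gamma$. The trace
of $Y$ is imaginary. By (\ref{S}) and the cyclic property of determinants,
\[
\det[1-(1+VR)^{-1}Y]=\det(1+CtC)=\det(CSC).
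\]
This gives (\ref{bdry}).

For $s<0$, the real square roots change sign. The bracket becomes the kernel
of $R^\dagger+2\pi i\,\Gamma^\dagger C\Gamma$, where $C$ is now the cap
$k_3<s$. Up to a phase, the same calculation gives
$\dett(1+VR^\dagger)\det(CS^\dagger C)$. This is the complex conjugate of
$D_0(\sqrt E)\det(CSC)$, and (\ref{bdry}) follows again. In particular
$|D_0(-k)|=|D_0(k)|$ for real $k$.

\medskip\noindent
{\bf (iii)} {\it For $b>0$ put $c(b)=\frac12\sqrt b\,\Tr[VR(-b)]^2$. Then}
\begin{equation}\label{cb}
0\le c(b)\le\frac W{16\pi} .
\end{equation}
{\it With $\tau=\sqrt{\lambda+b}$ we have, as $b\to\infty$,}
\begin{align}
-\sqrt b\,\ln|D_0(i\sqrt b)|&=c(b)+o(1),\label{as0}\\
-\int_0^\infty\frac{d\lambda}{(\lambda+a)^{3/2}}\,\frac b\tau\,
\ln|D_\lambda(i\tau)|&=\frac2{\sqrt a}\,c(b)+o(1).\label{as1}
\end{align}

The trace in $c(b)$ equals $\|R(-b)^{1/2}VR(-b)^{1/2}\|_2^2\ge0$. Each
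diagonal entry of $R(-b)$ has a kernel between $0$ and
$e^{-\sqrt b|{\bf x}|}/(4\pi|{\bf x}|)$. By the Schwarz inequality the trace
is at most
\[
W\int\frac{e^{-2\sqrt b|{\bf x}|}}{16\pi^2|{\bf x}|^2}\,d^3x
=\frac W{8\pi\sqrt b},
\]
which proves (\ref{cb}).

In the remaining estimates the implied constants may depend on $V$ and $d$,
but not on $\lambda$ or $b\ge4$. They disappear in the limit $b\to\infty$,
which is why the final bound does not involve the size of the target.

At $z=i\tau$ we have $\kappa=i\gamma$ with $\gamma=\sqrt{b+\theta_j+\xi^2}$.
The two lines of (\ref{g1}) correspond to $\gamma>\tau$ and $\gamma<\tau$.
After multiplication by $e^{\tau x_3}$, both are bounded in modulus by
$e^{-|\gamma-\tau||x_3|}/(2\gamma)$. Apply Parseval's formula in $x_\perp$
and integrate over $|x_3|<d$:
\begin{equation}\label{HS}
\|X_\lambda(i\tau)\|_2^2\le\frac W{8\pi}\int_{\sqrt b}^\infty
\frac{d\gamma}\gamma\,\min\Big(2d,\frac1{|\gamma-\tau|}\Big)
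=O\Big(\frac{\ln\tau}\tau\Big).
\end{equation}
The last step follows by splitting the integral at $\tau/2$ and $2\tau$.

For large $b$, (\ref{exp}) and (\ref{HS}) show that
$(b/\tau)\ln|D_\lambda(i\tau)|=O(\ln\tau)$ for all $\lambda$. The range
$\lambda>b^{1/8}$ therefore contributes $o(1)$ to (\ref{as1}).

For $\lambda\le b^{1/8}$, split $X_\lambda=X'-X''$ according to (\ref{g2}).
The operator $X'$ is similar to $VR(-b)$. Apart from the factor $V$, the
kernel of $X''$ is bounded by
\[
\frac{\tau-\sqrt b}{4\pi}\,e^{(\tau-\sqrt b)d},\qquad\mbox{where}\quad
\tau-\sqrt b\le\frac\lambda{2\sqrt b}\le\tfrac12b^{-3/8}.
\]
Thus $\|X''\|_2=O(b^{-3/8})$. By (\ref{HS}), the quantities
$\|X_\lambda\|_2\|X''\|_2$, $\|X''\|_2^2$ and $\|X_\lambda\|_2^3$ are all
$o(b^{-1/2})$. Now (\ref{exp}) gives
\[
\ln|D_\lambda(i\tau)|=-\tfrac12\Tr[VR(-b)]^2+o(b^{-1/2})
\]
uniformly for $0\le\lambda\le b^{1/8}$. The case $\lambda=0$ is (\ref{as0}).
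Since $\tau/\sqrt b\to1$ uniformly in this range and
$\int_0^\infty(\lambda+a)^{-3/2}d\lambda=2/\sqrt a$, we also obtain
(\ref{as1}).

\section{The Sum Rule}

We use the canonical factorization theorem \cite{Garnett}. Let
$h\not\equiv0$ be bounded and analytic in the upper half-plane and
continuous up to the real axis, with zeros $z_n$. Then $\ln|h(k)|/(1+k^2)$
is integrable, and
\begin{equation}\label{PJ}
\begin{split}
\ln|h(iy)|={}&\frac1\pi\int\frac{y\,\ln|h(k)|}{k^2+y^2}\,dk
-\sum_n\ln\left|\frac{iy-\bar z_n}{iy-z_n}\right|\\
&-\beta y-\int\frac{y\,d\sigma(k)}{k^2+y^2}.
\end{split}
\end{equation}
Here $\beta\ge0$, and $\sigma$ is a positive singular measure which vanishes
on any interval across which $h$ continues analytically. The three
subtracted terms are non-negative.

Take $h=D_\lambda$ and $y=\tau=\sqrt{\lambda+b}$ with $b$ large, and drop
these terms. This choice makes $s^2+\tau^2=E+b$, where $E=s^2+\lambda$. With
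(\ref{bdry}) we get
\[
\frac12\int\frac{L(E,s)}{E+b}\,ds\le
-\frac\pi\tau\ln|D_\lambda(i\tau)|
+\int\frac{\ln|D_0(\sqrt E)|}{E+b}\,ds .
\]
Multiply by $b\,(\lambda+a)^{-3/2}$ and integrate over $\lambda>0$, using
$d\lambda\,ds=dE\,ds$ and
\[
\int_{-\sqrt E}^{\sqrt E}\frac{ds}{(E-s^2+a)^{3/2}}
=\frac{2\sqrt E}{\sqrt a\,(E+a)} .
\]
This formula also shows that the double integral of the $D_0$ term converges
absolutely. Let $J_b$ be the left-hand side of (\ref{sum}) with an extra
factor $b/(E+b)$ in the integrand. By (\ref{as1}),
\begin{equation}\label{Jb}
\frac{J_b}2\le\frac{2\pi}{\sqrt a}\,c(b)+o(1)
+\frac2{\sqrt a}\int_{-\infty}^\infty
\frac{b\,k^2\ln|D_0(k)|}{(k^2+a)(k^2+b)}\,dk .
\end{equation}

The last weight is a difference of two Poisson kernels, a device used in one
dimension by \un{Killip and Simon} \cite{KS}. The integral equals
\begin{equation}\label{diff}
\frac{\pi b}{b-a}\,\big[I(\sqrt b)-I(\sqrt a)\big],\qquad
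I(y)=\frac1\pi\int\frac{y^2\ln|D_0(k)|}{k^2+y^2}\,dk .
\end{equation}

To evaluate $I$ we apply (\ref{PJ}) to $h=D_0$. Here $\beta=0$ by
(\ref{as0}). Since $B$ is bounded, $D_0$ is an entire function of the
channel momenta $\sqrt{k^2-\theta_j}$. It therefore continues across the
real axis, except at the thresholds $\pm\sqrt{\theta_j}$ with $\theta_j>0$.
Near a threshold it is analytic in $(k\mp\sqrt{\theta_j})^{1/2}$, so it
vanishes there at most like a power. A point mass of $\sigma$ would make it
vanish exponentially. Hence $\sigma=0$.

The zeros of $D_0$ in the upper half-plane are $iy_n$, where $-y_n^2$ are
the negative eigenvalues of $H$. Thus $y_n^2\le V_0<a$, and for
$y\ge\sqrt a$
\[
I(y)=y\ln|D_0(iy)|+\sum_n y\ln\frac{y+y_n}{y-y_n}.
\]
Each term of the sum equals $2y_n(1+y_n^2/3y^2+y_n^4/5y^4+\dots)$ and
decreases with $y$. So the bound states can be dropped from an upper bound,
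and (\ref{as0}) gives
\[
I(\sqrt b)-I(\sqrt a)\le-c(b)+o(1)-\sqrt a\,\ln|D_0(i\sqrt a)| .
\]
Insert this into (\ref{Jb}) and (\ref{diff}). Since $c(b)$ is bounded and
$b/(b-a)\to1$, the terms with $c(b)$ cancel in the limit:
\[
J_b\le-4\pi\ln|D_0(i\sqrt a)|+o(1).
\]
As $L\ge0$, monotone convergence lets us send $b\to\infty$.

Finally, let $x_n$ be the eigenvalues of $R(-a)^{1/2}VR(-a)^{1/2}$. They are
real and at least $-\eta>-1$. So $D_0(i\sqrt a)>0$, and the first inequality
of (\ref{sum}) is proved. For the second one we use (\ref{cb}):
\[
-\ln D_0(i\sqrt a)=\sum_n\int_0^{x_n}\!\frac{x\,dx}{1+x}
\le\frac{\sum_nx_n^2}{2(1-\eta)}
\le\frac W{16\pi\sqrt a\,(1-\eta)} .
\]
This completes the proof of (\ref{sum}), and hence of (\ref{main}).

\section{Optimal Targets}

To test the constant, take $N=1$ and a weak grating
\[
U=\epsilon\,\chi({\bf x}/\ell)\cos qx_3 ,
\]
where $\chi$ is real, smooth and compactly supported. At fixed $\ell$ the
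norm of $VR(E+i0)$ is $O(\epsilon)$ uniformly in $E$. Hence
$t=-2\pi i\,\hat V({\bf k}'-{\bf k})+O(\epsilon^2)$ uniformly, where the hat
denotes the Fourier transform. For rapidly decreasing $f$, (\ref{force})
becomes
\begin{equation}\label{Born}
F_3=\frac m{4\pi^2}\int\frac{d^3p}{(2\pi)^3}\,|\hat U({\bf p})|^2\,
\frac{p_3}{|{\bf p}|}\int_{{\bf k}\cdot{\bf p}=p^2/2}f\,d^2k+O(\epsilon^3).
\end{equation}
For large $\ell$ the weight $|\hat U|^2$ concentrates in equal parts at
${\bf p}=\pm q\,{\bf e}_3$. Letting first $\epsilon\to0$ and then
$\ell\to\infty$, we find for the distributions used below
\begin{equation}\label{grating}
\frac{F_3}{\int U^2d^3x}\longrightarrow\frac m{8\pi^2}
\left[\int_{k_3=q/2}f\,d^2k-\int_{k_3=-q/2}f\,d^2k\right].
\end{equation}

Choose $f=A(1+k^2/a)^{-3/2}$ for $k_3>0$ and $k<K$, and $f=0$ otherwise. As
$K\to\infty$ and $q\to0$, the right-hand side of (\ref{grating}) tends to
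$mAa/4\pi$. The constant in (\ref{main}) is therefore the best possible.

\section{Detection of the Relic Sea}

In the frame of the target the standard sea has
$f=[\exp(|{\bf k}-m{\bf v}|/T)+1]^{-1}$. Put $x=k/T$ and $u=mv/T$. Then
\[
\delta f\le\frac1{e^{x-u}+1}-\frac1{e^{x+u}+1}
=\frac{\sinh u}{\cosh x+\cosh u}
\le\frac{\sinh u}2\Big(1+\frac{x^2}6\Big)^{-3/2},
\]
because $(1+x^2/6)^{3/2}\le1+x^2/4+x^4/96\le(1+\cosh x)/2$. So (\ref{main})
applies with $A=\frac12\sinh u$ and $a=6T^2$. This gives (\ref{FD}).

For this distribution, with the grating facing the wind, the limit
(\ref{grating}) equals
\[
\frac m{4\pi}\int_{|q/2-mv|}^{q/2+mv}\frac{k\,dk}{e^{k/T}+1}.
\]
For $u\ll1$ and $q=2.56\,T$ (a period of $2.9$~mm) this is
$0.557\,m^2vT/4\pi$, which is a factor $5.4$ below (\ref{FD}).

A target made of one material has a potential of fixed sign. For equal
layers of matter and vacuum, the first harmonic carries the fraction
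$4/\pi^2$ of $\int U^2$. The other Fourier components contribute
non-negatively to (\ref{Born}), in pairs $\pm{\bf p}$. In the same limits,
such a stack is thus within a factor 14 of the bound for any target of the
same mass and material.

For a Dirac state with electron-flavour fraction $P_e$, the potential in
unpolarized matter of density $\rho$ is \cite{LLS,AD2}
\[
U=\pm\frac{G_F}{2\sqrt2}\,(2P_en_e-n_n),\qquad
|U|=1.91\times10^{-14}\,\mbox{eV}\times w\,\frac\rho{\rm g/cm^3}.
\]
The two signs refer to neutrinos and antineutrinos, and $w$ is
$|2P_en_e-n_n|$ divided by the nucleon density. For a body of mass $M$ we
have $\int\rho^2d^3x\le\rho_{\max}M$, so (\ref{FD}) limits its acceleration
whatever its size. We take $T=1.68\times10^{-4}$~eV and
$v=1.23\times10^{-3}$. For tungsten, $\rho=19.3$~g/cm$^3$ and $w\le0.6$. To
the accuracy of these inputs, each state gives
\[
\frac{|{\bf F}|}M\le
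\begin{cases}
3.4\times10^{-30}\ \mbox{cm/s}^2, & m=0.05\ \mbox{eV},\\
1.5\times10^{-29}\ \mbox{cm/s}^2, & m=0.1\ \mbox{eV}.
\end{cases}
\]
Six elastically scattered non-relativistic states with $m\le0.1$~eV give
less than $10^{-28}$~cm/s$^2$ in total. The sensitivities quoted in
\cite{Shergold} are $10^{-15}$~cm/s$^2$ for existing torsion balances and
$10^{-23}$~cm/s$^2$ for a proposed one.

The limit is also lower than the usual estimate, which assumes full
coherence over a volume $(2\pi/k)^3$. For scattering on the neutrons of
silicon at $m=0.05$~eV, Eq.~(3.14) of \cite{Shergold} gives
$5.5\times10^{-30}$~cm/s$^2$ for one neutrino and its antineutrino. With
$w=0.5$ and $\rho=2.33$~g/cm$^3$, the limit for the same pair is about
$6\times10^{-31}$~cm/s$^2$. No arrangement of the silicon reaches the
estimated value.

Clustering and degeneracy, both discussed in \cite{DPS}, can change the
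spectrum. Suppose only that $0\le f\le1$, as the exclusion principle
requires, and that $f=0$ for $E>E_*$. We may then take $a=E_*/2$ and
$A=3\sqrt3$, so that
\begin{equation}\label{Pauli}
|{\bf F}|\le\frac{3\sqrt3}{8\pi}\,\frac{mE_*}{1-\eta}\int\tr U^2\,d^3x .
\end{equation}
This holds for any anisotropy and any lepton asymmetry.

The case $N>1$ includes conversions between nearly degenerate mass states
inside the target. An example is the heavy pair in the inverted ordering,
with $m\simeq0.05$~eV and $\Delta m^2=7.5\times10^{-5}$~eV$^2$. Its thermal
occupation numbers are at most $1/2$, and they are exponentially small for
$E>1.8\,\Delta m^2$. They therefore lie below
$3\sqrt3\,(1+2E/\Delta m^2)^{-3/2}$, and (\ref{Pauli}) applies with
$E_*=\Delta m^2$. For tungsten the limit is about
$4\times10^{-26}$~cm/s$^2$, and the same for the antineutrinos. We do not
claim that this value can be approached.

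\section{Summary and Outlook}

\quad 1. Momentum transfer in three-dimensional potential scattering obeys
the sum rule (\ref{sum}). It requires no symmetry of the target and no
convergence of the Born series.

\medskip
2. The net force of the non-relativistic sea is bounded by an explicit
multiple of $\int U^2d^3x$. Total reflection, channelling and resonances
cannot lift it above this level, however large the target is.

\medskip
3. The general constant is optimal. For the standard sea and a slow wind, a
plain stack of plates is within a factor 14 of the limit. The gap of five
orders of magnitude between the elastic signal and the proposed sensitivity
cannot be closed by shaping the target.

\medskip
4. The best constant for the Fermi--Dirac spectrum remains open. For a slow
wind and $\eta\to0$, it lies between $0.557/4\pi$ and $3/4\pi$. It would
also be useful to have a similar sum rule for angular momentum.

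\section{Epilogue}

The bound is a theorem about the Schr\"odinger description of coherent
scattering. It does not exclude every way of detecting the sea.
\begin{itemize}
\item It concerns the total mean force on a body, or on an assembly of
bodies, in a sea which is homogeneous far away. It does not limit the force
on one part of an assembly due to another, such as the force on a test mass
inside the grating of \cite{AD2}.
\item It does not address torques, capture on nuclei, or incoherent and
inelastic scattering.
\item The Hamiltonian omits corrections of relative order $k/m$. It does not
describe a relativistic lightest state, conversions into relativistic
states, or the velocity-suppressed coupling of Majorana neutrinos to
unpolarized matter.
\end{itemize}

\end{document}
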